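\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}

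\title[The Peres--Horodecki theorem for invariant states]
{The Peres--Horodecki theorem for states invariant under a compact simple group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A positive partial transpose (PPT) guarantees separability only in dimensions $2\ot2$ and $2\ot3$, but it may do so in larger dimensions for states with symmetry. We decide when this happens for states on $V\ot W$ invariant under a compact simple group, where $V$ and $W$ are irreducible and their highest weights have nested supports. This includes every pair in which one highest weight is regular. There are two families: either $V$ is the defining representation of $\SU(n)$ or its dual, and $W$ is arbitrary, or $V$ is one of four types of simple Jordan algebra and $W$ is a Cartan power of $V$. In particular we complete the classification for rotationally invariant states of two spins $0<j_1\le j_2$: PPT implies separability if and only if $j_1=\frac12$, or $j_1=1$ and $j_2$ is an integer.
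\end{abstract}

\maketitle

\section{Introduction}

Let $V$ and $W$ be Hilbert spaces of finite dimension at least two. A \textit{state} on $V\ot W$ is a positive semidefinite operator $\rho$ of trace one. It is \textit{separable} if it is a convex combination of projections onto product vectors $v\ot w$, and it is \textit{PPT} if its partial transpose $\rho^\Gamma$ is positive semidefinite.

In 1996, Peres \cite{Pe} observed that separable states are PPT. The converse holds exactly when $\dim V\cdot\dim W\le6$, by work of St\o rmer, Woronowicz and the Horodeckis; see \cite{Wo,HHH,Ho}. Symmetry can restore the converse in higher dimensions. This happens for the unitarily invariant states of Werner \cite{We}, and Vollbrecht and Werner \cite{VW}, who set up the theory for a general compact group, showed that it happens for orthogonally invariant states on $\C^n\ot\C^n$. For symplectic symmetry it does not; see Park \cite{Pa}.

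Let $G$ be a compact, simply connected, simple Lie group, and let $V=V(\la)$ and $W=V(\mu)$ be nontrivial irreducible unitary representations with highest weights $\la$ and $\mu$. A state is \textit{invariant} if it commutes with the action of $G$ on $V\ot W$. Write $\Delta(V,W)$ for the set of invariant states that are PPT but not separable. Our subject is the question
\[
\mathcal Q(G):\quad\text{for which pairs }(V,W)\text{ is }\Delta(V,W)\text{ empty?}
\]

The most studied case is $G=\SU(2)$, that is, rotationally invariant states of two spins. Put $N_1=\dim V\le N_2=\dim W$. Schliemann \cite{Sch} proved that $\Delta=\emptyset$ for $N_1=2$. Breuer \cite{Br1,Br2} found PPT entangled states for $N_1=N_2=4$, and proved that for $N_1=3$ they exist precisely when $N_2$ is even. Augusiak and Stasi\'nska \cite{AS} found them for every even $N_1\ge4$. Their method needs $N_1$ to be even, and as far as we know the odd dimensions $N_1\ge5$ have remained open. In the chart below, $\checkmark$ stands for $\Delta=\emptyset$, $\times$ for $\Delta\ne\emptyset$, and ? for a case left open by these papers.

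\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c}
\hline
$N_1\setminus N_2$&2&3&4&5&6&7&$\cdots$\\ \hline
2&$\checkmark$&$\checkmark$&$\checkmark$&$\checkmark$&$\checkmark$&$\checkmark$&$\cdots$\\ \hline
3&&$\checkmark$&$\times$&$\checkmark$&$\times$&$\checkmark$&$\cdots$\\ \hline
4&&&$\times$&$\times$&$\times$&$\times$&$\cdots$\\ \hline
5&&&&?&?&?&$\cdots$\\ \hline
6&&&&&$\times$&$\times$&$\cdots$\\ \hline
7&&&&&&?&$\cdots$\\ \hline
\end{tabular}
\end{center}
\medskip

We complete the chart as a special case of a theorem for all simple groups. The \textit{support} of a dominant weight $\la=\sum\la_k\om_k$ is $\supp\la=\{k:\la_k>0\}$, and $\la$ is \textit{regular} if its support is the whole Dynkin diagram.
\medskip

\noindent\textbf{Main Theorem.} Suppose that $\supp\la\subseteq\supp\mu$. If the supports are equal, order the factors so that $\dim V\le\dim W$. Then $\Delta(V,W)=\emptyset$ if and only if, up to an automorphism of $G$, one of the following holds:
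\begin{enumerate}[(i)]
\item $G=\SU(n)$ and $V=\C^n$;
\item $\mu=k\la$ for an integer $k\ge1$, and $(G,V)$ is one of
\[
\begin{gathered}
(\SU(n),\Sym^2\C^n)_{n\ge2},\qquad(\SU(2m),\Lambda^2\C^{2m})_{m\ge2},\\
(\Spin(n),\C^n)_{n\ge5},\qquad(E_6,\C^{27}).
\end{gathered}
\]
\end{enumerate}
In case (i), $\Delta(V,W)=\emptyset$ for every irreducible $W$, whatever its support.
\medskip

The hypothesis holds for every $V$ when $\mu$ is regular, and it always holds for $\SU(2)$. Thus each ? in the chart is a $\times$. The spaces in (ii) are simple Jordan algebras. Breuer's parity condition is the case $n=2$ of the first family, and the orthogonal example of \cite{VW} is the case $k=1$ of the third. Apart from (i), we do not classify pairs whose supports are not nested; see Remark \ref{rk:nonnested}.

Section \ref{sec:tools} turns the equality $\Delta=\emptyset$ into a bound on multiplicities in $V\ot W$ (Theorem \ref{thm:bound}). In Section \ref{sec:reduction} this bound reduces the problem to the defining representation of $\SU(n)$ and a short list of products with three components. These basic cases are settled in Sections \ref{sec:defining} and \ref{sec:three}. At the end of Section \ref{sec:three} we apply the result to covariant positive maps, and Section \ref{sec:list} collects the entangled states found along the way.

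\section{A bound on multiplicities}\label{sec:tools}

Let $\g$ be the complexified Lie algebra of $G$ and $G_\C$ the complex group. Fix an invariant bilinear form $(\ ,\ )$ that is positive definite on the real span of the roots. For each positive root $\al$, choose root vectors $e_\al$ and $f_\al=e_\al^*$ with $(e_\al,f_\al)=1$. We write $e_k,f_k$ for those of the simple roots $\al_k$, and we put $f_\be=0$ when $\be$ is not a positive root. Hermitian products $\langle\ ,\ \rangle$ are linear in the first argument.

Let $v_+\in V$ and $w_+\in W$ be unit highest weight vectors. The vector $x_+=v_+\ot w_+$ generates the \textit{Cartan component} $U_0\cong V(\la+\mu)$. Denote by $V[\be]$ and $W[\be]$ the spaces of weight $\la-\be$ in $V$ and $\mu-\be$ in $W$. Let $\mathcal H_\be$ be the space of vectors in $V\ot W$ of weight $\la+\mu-\be$ that are killed by every $e_k$. We recall a theorem of Parthasarathy, Ranga Rao and Varadarajan.

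\begin{thm}\label{thm:PRV}
The space $\mathcal H_\be$ is isomorphic to
$\{z\in V[\be]: e_k^{\mu_k+1}z=0\text{ for all }k\}$.
\end{thm}
\begin{proof} See \cite[Theorem 2.1]{PRV}. \end{proof}

For a vector $x\neq0$, let $[x]$ be the average over $G$ of the projection onto $\C x$. Its range is the submodule generated by $x$. As in \cite{VW}, the invariant separable states are the convex combinations of the states $[v\ot w]$. We regard $\rho^\Gamma$ as an operator on $V^*\ot W$, where $V^*=\overline V$. Then $\Gamma$ is a linear bijection between the two spaces of invariant operators, and $[v\ot w]^\Gamma=[\bar v\ot w]$.

\begin{lem}\label{lem:cyclic}
(a) No nonzero product vector is orthogonal to $U_0$.

(b) If $v_-\in V$ is a lowest weight vector, then $[v_-\ot w_+]$ is positive definite. So is $[x_+]^\Gamma$.
\end{lem}
\begin{proof}
(a) The function $\langle v\ot w,gx_+\rangle=\langle v,gv_+\rangle\langle w,gw_+\rangle$ is a product of two nonzero real analytic functions on the connected group $G$.

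(b) The operators $e_k$, applied repeatedly to $v_-\ot w_+$, generate $V\ot w_+$. From there the $f_k$ generate $V\ot W$. The same argument applies to $\bar v_+\ot w_+$, since $\bar v_+$ is a lowest weight vector of $V^*$.
\end{proof}

The next lemma combines the range criterion of P.~Horodecki \cite{Ho} with the known device of perturbing a separable state whose partial transpose is positive definite; compare \cite{HK}. We write $P_U$ for the orthogonal projection onto $U$.

\begin{lem}\label{lem:edge}
Let $U\subseteq U_0^\perp$ be an irreducible submodule. If every product vector in $U_0\oplus U$ lies in $U_0$, then $\Delta(V,W)\ne\emptyset$.
\end{lem}
\begin{proof}
Since $P_{U_0}$ is a multiple of $[x_+]$, Lemma \ref{lem:cyclic}(b) shows that $P_{U_0}+\ep P_U$ has a positive partial transpose for small $\ep>0$. Its range $U_0\oplus U$ is not spanned by product vectors, so no multiple of it is a separable state.
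\end{proof}

We shall test the hypothesis of Lemma \ref{lem:edge} on a single tangent space. For $\SU(2)$ the underlying phenomenon is the redundancy of higher transvectants found by Abdesselam and Chipalkatti \cite{AC}. Product vectors in $U_0$ itself were studied by Baur \cite{Ba}.

Until the end of Section \ref{sec:reduction} we assume that $\supp\la\subseteq\supp\mu$. The \textit{level} of $\be=\sum n_k\al_k$ is $\lev\be=\sum_{k\in\supp\la}n_k$. If all $n_k\ge0$ and $\lev\be\ge1$, then both $(\be,\la)$ and $(\be,\mu)$ are positive. Put
\[
V_l=\bigoplus_{\lev\be=l}V[\be],\qquad W_0=\bigoplus_{\lev\be=0}W[\be],\qquad
\fu=\operatorname{span}\{f_\al:\lev\al\ge1\}.
\]
Note that $V_0=\C v_+$. The tangent space at $x_+$ to the variety of product vectors is $T=V\ot w_++v_+\ot W$. Its weight spaces are $T_\be=V[\be]\ot w_++v_+\ot W[\be]$, and this sum is direct for $\be\neq0$.

\begin{lem}\label{lem:T0}
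We have $T\cap U_0=(v_+\ot W_0)\oplus\fu x_+$. In particular, $T_\be\cap U_0=\C f_\be x_+$ if $\lev\be\ge1$.
\end{lem}
\begin{proof}
The $f_k$ with $k\notin\supp\la$ kill $v_+$ and generate $W_0$ from $w_+$. Hence $v_+\ot W_0$, which is the part of $T$ of level zero, lies in $U_0$. It is also clear that $\fu x_+\subseteq T\cap U_0$.

Let $\lev\be\ge1$ and $y=v'\ot w_++v_+\ot w'\in T_\be\cap U_0$. Let $(h_r)$ be an orthonormal basis of the Cartan subalgebra. The invariant operator
\[
\Omega=\sum_rh_r\ot h_r+\sum_{\al>0}(e_\al\ot f_\al+f_\al\ot e_\al)
\]
acts on $U_0$ by the scalar $(\la,\mu)$. The component of $\Omega y-(\la,\mu)y=0$ in $V\ot w_+$ reads
\[
-(\be,\mu)\,v'\ot w_++f_\be v_+\ot e_\be w'=0,
\]
where the second term is absent if $\be$ is not a root. So $v'$ is a multiple of $f_\be v_+$, and after subtracting a multiple of $f_\be x_+$ from $y$ we may assume $v'=0$. The component in $v_+\ot W$ then reads $-(\be,\la)\,v_+\ot w'=0$, so $w'=0$.
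\end{proof}

\begin{prop}\label{prop:tangent}
Let $U\subseteq U_0^\perp$ be an irreducible submodule with highest weight vector $u\in\mathcal H_\be$. If $U_0\oplus U$ contains a product vector outside $U_0$, then $y-u\in U_0$ for some $y\in T_\be$.
\end{prop}
\begin{proof}
Let $X$ be the affine variety of product vectors in $U_0\oplus U$. Its Zariski tangent space at $x_+$ is contained in $T'=T\cap(U_0\oplus U)$.

Suppose that $T'=T\cap U_0$. By Lemma \ref{lem:T0}, the polynomial map
\[
\fu\times W_0\to X\cap U_0,\qquad(\xi,w)\mapsto\exp(\xi)(v_+\ot w)
\]
has a differential at $(0,w_+)$ with image $T'$. The closure of the image of this map is therefore an irreducible subvariety of $X\cap U_0$ through $x_+$, of dimension at least $\dim T'$. It follows that $X$ is smooth at $x_+$ and that its only component through $x_+$ lies in $U_0$. On the other hand, every component of $X$ is a closed cone stable under the connected group $G_\C$. By Borel's fixed point theorem it contains a line stable under the Borel subgroup, and the only such line of product vectors is $\C x_+$. Thus $X\subseteq U_0$, contrary to the hypothesis.

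So $T'$ has a nonzero projection to $U$. This projection is stable under the Borel subalgebra, and hence contains $u$. Take for $y$ a preimage of $u$ of the same weight.
\end{proof}

\begin{thm}[\textbf{Multiplicity Bound}]\label{thm:bound}
Suppose that $\Delta(V,W)=\emptyset$ and $\lev\be\ge2$.
\begin{enumerate}[1.]
\item Let $n(\be)$ be the number of $k$ for which $\be-\al_k$ is a root. Then $\dim\mathcal H_\be\le n(\be)$, and $\dim\mathcal H_\be\le n(\be)-1$ if $\be$ is a root.
\item If $\mathcal H_\be\ne0$, there are $v'\in V[\be]$ and $w'\in W[\be]$, not both zero, and scalars $c_\al$ such that
\begin{equation}\label{eq:c}
e_\al v'=c_\al f_{\be-\al}v_+,\qquad e_\al w'=c_\al f_{\be-\al}w_+
\end{equation}
for all positive roots $\al$ with $\lev(\be-\al)\ge1$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $Y$ be the space of those $y=v'\ot w_++v_+\ot w'\in T_\be$ for which $e_\al y\in U_0$ for all $\al>0$. By Lemma \ref{lem:edge} and Proposition \ref{prop:tangent}, the projection to $U_0^\perp$ maps $Y$ onto $\mathcal H_\be$. If $\be$ is a root, its kernel contains $f_\be x_+\ne0$.

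Since $e_\al T_\be\subseteq T_{\be-\al}$, Lemma \ref{lem:T0} gives \eqref{eq:c} for each $y\in Y$. This proves 2. Equation \eqref{eq:c} applies to all simple roots, and $v',w'$ are determined by their images under the $e_k$. Hence $\dim Y\le n(\be)$, which proves 1.
\end{proof}

\section{Reduction to the basic pairs}\label{sec:reduction}

Throughout this section we suppose that $\Delta(V,W)=\emptyset$.

\begin{prop}\label{prop:onenode}
The support of $\la$ is a single node.
\end{prop}
\begin{proof}
Otherwise the Dynkin diagram contains a path with $p\ge2$ nodes whose ends lie in $\supp\la$ and whose interior nodes do not. Let $\be$ be the sum of its simple roots. Then $\be$ is a root of level $2$. A root has connected support, so $\be-\al_k$ is a root only when $k$ is an end. Theorem \ref{thm:bound} gives $\dim\mathcal H_\be\le1$.

Recall that $V$ is the quotient of the algebra generated by the $f_k$, subject to the Serre relations, by the left ideal generated by the $f_k^{\la_k+1}$ \cite[\S\S18.3, 21.4]{Hu}. Consider the words that use each letter of the path once, up to commuting non-adjacent letters. These correspond to the orientations of the path. A basis of $V[\be]$ is given by the words that cannot be written with an interior letter on the right. They correspond to the orientations with no interior source, so $\dim V[\be]=p$. The same count gives $\dim V[\be-\al_k]=1$ for interior $k$.

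Hence the vectors $z\in V[\be]$ with $e_kz=0$ for all interior $k$ form a space of dimension at least $p-(p-2)=2$. For the two ends we have $e_k^2z=0$ and $\mu_k\ge1$, and $e_kz=0$ for $k$ off the path. By Theorem \ref{thm:PRV}, $\dim\mathcal H_\be\ge2$, a contradiction.
\end{proof}

From now on $\la=a\om_i$, so the level is the coefficient of $\al_i$.

\begin{prop}\label{prop:comin}
Every root has level at most $1$; that is, $\om_i$ is cominuscule.
\end{prop}
\begin{proof}
Otherwise there is a root of level $2$. Let $\be$ be one of least height. Then $\be-\al_k$ is not a root for $k\ne i$, so $\mathcal H_\be=0$ by Theorem \ref{thm:bound}. But $z=f_\be v_+$ is nonzero and is killed by $e_k$ for $k\ne i$. Moreover $e_i^2z\in V[\be-2\al_i]=0$, because $\be-2\al_i$ is nonzero and of level $0$. This contradicts Theorem \ref{thm:PRV}.
\end{proof}

\begin{prop}\label{prop:mu}
If $V_2=0$, then $G=\SU(V)$. If $V_2\ne0$, then $\supp\mu=\{i\}$.
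\end{prop}
\begin{proof}
We have $V_1=\fu v_+$. If $V_2=0$, the image of $\fu$ in $\End(V)$ is thus $\Hom(V_0,V_1)$. This space and its adjoint generate $\mathfrak{sl}(V)$, which proves the first statement.

Next we claim that
\begin{equation}\label{eq:mu}
\lev\be=2\text{ and }\mathcal H_\be\ne0\quad\Longrightarrow\quad(\mu,\be-2\al_i)=0.
\end{equation}
Take $v',w'$ as in \eqref{eq:c}. There are no roots of level $2$, so $e_k$ kills both vectors for $k\ne i$. Hence $e_i$ does not kill both, which means that $\ga=\be-\al_i$ is a root and $c_{\al_i}\ne0$. As $\be$ is not a root, $e_\ga e_i=e_ie_\ga$. Applying this to $v'$ and to $w'$ gives
\[
c_{\al_i}(\la,\ga)=c_\ga(\la,\al_i),\qquad c_{\al_i}(\mu,\ga)=c_\ga(\mu,\al_i).
\]
Since $(\la,\ga)=(\la,\al_i)\ne0$, we get $c_\ga=c_{\al_i}$ and then $(\mu,\ga)=(\mu,\al_i)$. This proves \eqref{eq:mu}.

Suppose that $V_2\ne0$ and that $J=\supp\mu\setminus\{i\}$ is nonempty. Consider the $\be$ of level $2$ with $V[\be]\ne0$. One of greatest height involves every simple root. Indeed, otherwise some missing $\al_k$ is adjacent to one that occurs, so $(\la-\be,\al_k)>0$ and $V[\be+\al_k]\ne0$.

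We may therefore choose $\be$ of least height among those that involve some $\al_k$ with $k\in J$. Let $0\ne z\in V[\be]$. By minimality $e_kz=0$ for $k\notin\supp\mu$. If $k\in J$ and $e_kz\ne0$, then $\be-\al_k$ does not involve $\al_k$, again by minimality, so $e_k^2z=0$. Finally $e_i^2z\in V[\be-2\al_i]=0$. Thus $\mathcal H_\be\ne0$ by Theorem \ref{thm:PRV}, while $(\mu,\be-2\al_i)>0$. This contradicts \eqref{eq:mu}.
\end{proof}

\begin{thm}[\textbf{Reduction to the Basic Pairs}]\label{thm:reduction}
Under the hypotheses of the Main Theorem, suppose that $\Delta(V,W)=\emptyset$ and $G\ne\SU(V)$. Then $\la=a\om_i$ and $\mu=b\om_i$ with $a\le b$, and up to an automorphism $(G,V)$ is one of
\begin{equation}\label{eq:list}
\begin{gathered}
(\SU(n),\Sym^2\C^n)_{n\ge2},\quad(\SU(n),\Lambda^2\C^n)_{n\ge4},\quad(\Spin(n),\C^n)_{n\ge5},\\
(\Spin(10),\C^{16}),\quad(E_6,\C^{27}).
\end{gathered}
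\end{equation}
\end{thm}
\begin{proof}
The form of $\la$ and $\mu$ follows from the three propositions. Let $\theta$ be the highest root. It has level $1$, so the positive integer $2(\om_i,\theta)/(\theta,\theta)$ equals $(\al_i,\al_i)/(\theta,\theta)$. Hence this integer is $1$, and $\al_i$ is conjugate to $\theta$ under the Weyl group. The coroot of $\al_i$ therefore has its eigenvalues on $V$ in $[-a,a]$, and
\begin{equation}\label{eq:string}
e_i^{b+1}=0\quad\text{on }V\text{ and on }V^*.
\end{equation}

If $V_3\ne0$, it contains a weight vector killed by all $e_k$ with $k\ne i$. By \eqref{eq:string} and Theorem \ref{thm:PRV}, $\mathcal H_\be\ne0$ for some $\be$ of level $3$. But $n(\be)=0$ for such $\be$, which contradicts Theorem \ref{thm:bound}. So $V=V_0\oplus V_1\oplus V_2$ with $V_2\ne0$.

The largest level in $V(a\om_i)$ is $ar$, where $r$ is the largest level in $V(\om_i)$. For the cominuscule weights, $r$ is the rank of the associated Hermitian symmetric space. It equals $\min(i,n-i)$ for $\Lambda^i\C^n$, $2$ for the vector representation of $\Spin(n)$, $n$ for the weight $\om_n$ of $C_n$, $\lfloor n/2\rfloor$ for the half-spin weights of $D_n$, $2$ for $E_6$ and $3$ for $E_7$. Solving $ar=2$, and using $C_2=B_2$ and triality, we obtain \eqref{eq:list}.
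\end{proof}

\section{PPT states for the defining representation of $\SU(n)$}\label{sec:defining}

We extend $W$ to a representation of $\mathrm U(n)$, which does not change the invariant states on $\C^n\ot W$. In this section only, highest weights are written as sequences $\mu=(\mu_1\ge\dots\ge\mu_n)$, and $\ep_j$ is the $j$th unit vector. Recall that $V(\mu)$ restricts to $\mathrm U(n-1)$ as the sum, without multiplicities, of the types $\nu\prec\mu$. Here $\nu\prec\mu$ means $\mu_j\ge\nu_j\ge\mu_{j+1}$ for all $j<n$.

Let $j_1<\dots<j_{d-1}$ be the indices $j$ with $\mu_j>\mu_{j+1}$, and put $j_0=0$. By Pieri's rule, $\C^n\ot W$ is the sum of the inequivalent modules $U_k=V(\mu+\ep_{j_k+1})$ for $0\le k<d$. Also, $(\C^n)^*\ot W$ contains $U_k'=V(\mu-\ep_{j_k})$ for $1\le k<d$. Put
\[
a_k=\mu_{j_k+1}-j_k\quad(0\le k<d),\qquad b_k=\mu_{j_k}-j_k\quad(1\le k<d).
\]
Then $a_0>b_1>a_1>\dots>b_{d-1}>a_{d-1}$.

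Let $E=\sum_{r,s}E_{rs}\ot E_{sr}$, where the $E_{rs}$ are the matrix units of $\mathfrak{gl}_n$. Comparing Casimir eigenvalues shows that $E$ acts on the component $V(\mu+\ep_j)$ by $\mu_j+1-j$. So it acts on $U_k$ by $a_k$. For an invariant Hermitian operator $\rho$ of trace one, put
\[
F_\rho(t)=\tr\big(\rho\,(t-E)^{-1}\big)\prod_{l=0}^{d-1}(t-a_l)
=\sum_{k=0}^{d-1}\tr(\rho P_{U_k})\prod_{l\ne k}(t-a_l).
\]
By Lagrange interpolation, $\rho\mapsto F_\rho$ is an affine bijection onto the monic real polynomials of degree $d-1$.

The following lemma is a form of the classical formula for reduced Wigner coefficients; see \cite{Go}. We include the short proof.

\begin{lem}\label{lem:GT}
Let $w\in W$ be a highest weight vector for $\mathrm U(n-1)$ of type $\nu\prec\mu$, and let $\rho=[\ep_n\ot w]$. Then
\[
F_\rho(t)=\prod_{k=1}^{d-1}(t-r_k),\qquad\text{where }r_k=\nu_{j_k}-j_k\in[a_k,b_k].
\]
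If $r_k=b_k$, then $\tr(\rho^\Gamma P_{U_k'})=0$.
\end{lem}
\begin{proof}
Let $M$ be the space of highest weight vectors for $\mathrm U(n-1)$ of type $\nu$ in $\C^n\ot W$, and let $I=\{k\geq 1:r_k>a_k\}$. We have $\nu\prec\mu+\ep_{j_k+1}$ exactly when $k\in\{0\}\cup I$. So $E|_M$ has the simple eigenvalues $a_k$, $k\in\{0\}\cup I$.

The orthogonal complement $M'$ of $\ep_n\ot w$ in $M$ lies in $\C^{n-1}\ot W$. It has one basis vector for each type $\nu-\ep_j$ occurring in $W$, that is, for each $j=j_k$ with $k\in I$. The compression of $E$ to $\C^{n-1}\ot W$ is the analogous operator for $\mathrm U(n-1)$. Hence the compression to $M'$ has the eigenvalues $(\nu_{j_k}-1)+1-j_k=r_k$, $k\in I$. By Cramer's rule,
\[
\tr\big(\rho\,(t-E)^{-1}\big)=\frac1{t-a_0}\prod_{k\in I}\frac{t-r_k}{t-a_k}.
\]
Since $r_k=a_k$ for $k\notin I$, the formula for $F_\rho$ follows.

If $r_k=b_k$, then $\nu_{j_k}=\mu_{j_k}$, so the type $\nu$ does not occur in $U_k'$. The vector $\bar\ep_n\ot w$ has type $\nu$, and is therefore orthogonal to $U_k'$.
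\end{proof}

\begin{thm}\label{thm:defining}
Let $W$ be any irreducible representation of $\SU(n)$. For an invariant state $\rho$ on $\C^n\ot W$ the following are equivalent:
\begin{enumerate}[1.]
\item $\rho$ is separable;
\item $\rho$ is PPT;
\item $F_\rho$ has a root in each interval $[a_k,b_k]$, $1\le k<d$.
\end{enumerate}
\end{thm}
\begin{proof}
The implication $1\Rightarrow2$ is Peres's observation.

$3\Rightarrow1$. Each choice of endpoints $r_k\in\{a_k,b_k\}$ comes from some $\nu\prec\mu$. Lemma \ref{lem:GT} thus provides $2^{d-1}$ separable states, which we call \textit{corners}. The intervals are disjoint, so 3 says that $F_\rho=\prod(t-r_k)$ with $r_k\in[a_k,b_k]$. This product is affine in each $r_k$, so $\rho$ is a convex combination of corners.

$2\Rightarrow3$. Fix $k\ge1$. From $\tr(\rho P_{U_k})\ge0$ we get $(-1)^kF_\rho(a_k)\ge0$.

The affine function $q(\sigma)=\tr(\sigma^\Gamma P_{U_k'})$ vanishes at the corners with $r_k=b_k$. Their convex hull contains a nonempty open subset of the hyperplane $\{\sigma:F_\sigma(b_k)=0\}$, as we see by letting the other roots range over their intervals. Since $q$ is positive at the maximally mixed state, it follows that $q(\sigma)=cF_\sigma(b_k)$ with $c\ne0$. At a corner with $r_k=a_k$ we have $q\ge0$, while $F_\sigma(b_k)$ is nonzero and has the sign $(-1)^{k-1}$. So $c$ has this sign too.

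As $\rho$ is PPT, $q(\rho)\geq0$, that is, $(-1)^{k-1}F_\rho(b_k)\ge0$. Hence $F_\rho$ has a root in $[a_k,b_k]$.
\end{proof}

\section{PPT states on products with three components}\label{sec:three}

Let $(G,V)$ be one of the pairs \eqref{eq:list}, with $\la=a\om_i$, $\mu=b\om_i$ and $a\le b$. Here $a=2$ for $\Sym^2\C^n$, and $a=1$ in the other cases. Each of $V_0,V_1,V_2$ is irreducible under the Levi subalgebra of level $0$. For $V_1\cong\fu$ this holds for all cominuscule weights, and $V_2$ is respectively $\Sym^2\C^{n-1}$, $\Lambda^2\C^{n-2}$, $\C$, $\C^5$ and $\C^{10}$.

By \eqref{eq:string} and Theorem \ref{thm:PRV}, applied to $V$ and to $V^*$,
\[
V\ot W=U_0\oplus U_1\oplus U_2,\qquad V^*\ot W=U_0'\oplus U_1'\oplus U_2',
\]
each with three inequivalent irreducible summands. The highest weight vector of $U_l$ has level $l$, the module $U_0'$ is the Cartan component of $V^*\ot W$, and
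\[
U_1=V(\la+\mu-\al_i),\qquad U_1'=V(\mu-\la+\theta),\qquad U_2'=V(\mu-\la).
\]
The invariant Hermitian operators of trace one form a plane. In it, the PPT states are the points where the six affine functions
\[
p_l(\rho)=\tr(\rho P_{U_l}),\qquad q_l(\rho)=\tr(\rho^\Gamma P_{U_l'})
\]
are nonnegative. Let $h$ be the element of the Cartan subalgebra with $\be(h)=\lev\be$ for all $\be$. It acts on $V_l$ by $\la(h)-l$, and $\la(h)>0$.

\begin{lem}\label{lem:quad}
If some nonzero $v\ot w$ is orthogonal to $U_1$, and $\bar v\ot w$ is orthogonal to $U_1'$, then $\Delta(V,W)=\emptyset$.
\end{lem}
\begin{proof}
Let $0\ne z\in V_1$, and consider the separable states
\[
A=[x_+],\qquad B=[z\ot w_+],\qquad A'=[v_-\ot w_+],\qquad C=[v\ot w].
\]
We have $p_1=p_2=0$ at $A$, $q_1=q_2=0$ at $A'$, and $p_1=q_1=0$ at $C$. The eigenvalue of $h$ on $z\ot w_+$ exceeds all its eigenvalues on $U_2$, and its eigenvalue on $\bar z\ot w_+$ exceeds all those on $U_2'$. So $p_2=q_2=0$ at $B$.

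By Lemma \ref{lem:cyclic}(b), every $q_l$ is positive at $A$ and every $p_l$ is positive at $A'$. It follows that the lines $p_2=0$, $q_2=0$, $q_1=0$ and $p_1=0$ are distinct, and that each contains two distinct points among $A,B,A',C$. They are therefore the four sides of the convex hull of these points. This hull is then $\{p_1,p_2,q_1,q_2\ge0\}$, which contains every PPT state.
\end{proof}

Let $R=\bigoplus_kR_k$, with $R_k=V(k\om_i)$, be the algebra whose product is the projection to the Cartan component. For $v\in R_k$ let $\phi_v(g)$ be the inner product of $gv$ with a fixed unit highest weight vector of $R_k$. Then $\phi_{vw}=\phi_v\phi_w$. So $R$ is an algebra of regular functions on $G_\C$. It has no zero divisors, and $\g$ acts on it by derivations.

\begin{thm}\label{thm:jordan}
In case (ii) of the Main Theorem, $\Delta(V,W)=\emptyset$.
\end{thm}
\begin{proof}
The subgroup $K$ in the table below fixes a nonzero $v\in V$, and so it fixes $w=v^k\in W$. By Lemma \ref{lem:quad} it suffices to see that $U_1$ and $U_1'$ have no nonzero $K$-fixed vectors. The highest weights of the irreducible representations that do have such vectors are given by the Cartan--Helgason theorem; see \cite[Tabelle 1]{Kr}. They are the nonnegative integer combinations of the weights in the third column. We use Bourbaki's notation.
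\[
\small
\begin{array}{c|c|c|c|c}
G&K&\text{generators}&U_1&U_1'\\ \hline
\SU(n),\ n\ge3&\mathrm{SO}(n)&2\om_j&2k\om_1+\om_2&(2k-1)\om_1+\om_{n-1}\\
\SU(2m)&\mathrm{Sp}(m)&\om_{2j}&\om_1+(k-1)\om_2+\om_3&\om_1+(k-1)\om_2+\om_{2m-1}\\
\Spin(n)&\Spin(n-1)&\ep_1&k\ep_1+\ep_2&k\ep_1+\ep_2\\
E_6&F_4&\om_1,\om_6&(k-1)\om_1+\om_3&(k-1)\om_1+\om_2
\end{array}
\]
None of the weights in the last two columns is such a combination.

For $\SU(2)$, the space $V$ has spin $1$, while $W$, $U_1$ and $U_1'$ have spin $k$. Take $v$ and $w$ of weight zero. The Weyl reflection acts on the zero weight line of spin $j$ by $(-1)^j$. It multiplies $v\ot w$ and $\bar v\ot w$ by $(-1)^{k+1}$, so these vectors are orthogonal to $U_1$ and $U_1'$ respectively.
\end{proof}

It remains to exclude the other basic pairs.

\begin{lem}\label{lem:gauss}
If a nonzero vector $v\ot w$ is orthogonal to $U_1$, then $v^b$ and $w^a$ are proportional in $R$.
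\end{lem}
\begin{proof}
For $\eta\in\g$ put $z(\eta)=b\,\eta v_+\ot w_+-a\,v_+\ot\eta w_+$. This vanishes on the Cartan subalgebra and on all root vectors outside $\fu$. If $\al$ is a root of level $1$, then
\[
\langle z(f_\al),f_\al x_+\rangle=b(\la,\al)-a(\mu,\al)=0.
\]
The part of $U_0\oplus U_2$ of level $1$ is $\fu x_+$, so $z(\eta)\in U_1$ for all $\eta$. For $\xi\in\g$, let $D$ denote differentiation along $t\mapsto\exp(t\xi)g$. Then
\[
(b\,\phi_wD\phi_v-a\,\phi_vD\phi_w)(g)=\langle g(v\ot w),z(\xi^*)\rangle=0.
\]
Hence $\phi_v^b/\phi_w^a$ is constant.
\end{proof}

\begin{thm}\label{thm:odd}
If $b\ge3$ is odd, then $\Delta(\Sym^2\C^n,\Sym^b\C^n)\ne\emptyset$.
\end{thm}
\begin{proof}
Here $R$ is a polynomial ring. Let $v\ot w\in U_0\oplus U_2$ be nonzero. By Lemma \ref{lem:gauss}, $v^b$ is a square. Since $b$ is odd, $v=\ell^2$ for a linear form $\ell$, and $w$ is a multiple of $\ell^b$. So $v\ot w\in U_0$, and Lemma \ref{lem:edge} applies with $U=U_2$.
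\end{proof}

\begin{thm}\label{thm:unstable}
If $V$ is $\Lambda^2\C^n$ with $n\ge5$ odd, or $\C^{16}$, then $\Delta(V,W)\ne\emptyset$ for every $b\ge1$.
\end{thm}
\begin{proof}
Start at $[x_+]$ and move along the line $p_1=0$, increasing $p_2$. Let $C$ be the last PPT state on this ray. One of $p_0,q_0,q_1,q_2$ vanishes at $C$.

Suppose that $C$ is separable. Then this function and $p_1$ both vanish at some state $[v\ot w]$. By Lemma \ref{lem:gauss} we may take $w=v^b$. By Lemma \ref{lem:cyclic}(a), the function is neither $p_0$ nor $q_0$.

Identify $V^*\ot W$ with $\Hom(R_1,R_b)$, so that $\langle\psi,\bar v\ot w\rangle=\langle\psi(v),w\rangle$. Then $U_2'$ consists of the multiplication maps $m_s$ with $s\in R_{b-1}$. For $s=v^{b-1}$ we have $\langle m_s(v),w\rangle=\|w\|^2\ne0$. So the function is not $q_2$ either, and $\bar v\ot w$ must be orthogonal to $U_1'$.

Consider the equivariant map $\g\ot R_{b-1}\to\Hom(R_1,R_b)$ given by $\xi\ot s\mapsto m_s\circ\xi$. Its component in $U_0'$ is zero, because the largest eigenvalue of $h$ is $(b-1)\la(h)+1$ on the source and $(b-1)\la(h)+2$ on $U_0'$. By Theorem \ref{thm:PRV}, $R_{b-1}$ occurs at most once in $\g\ot R_{b-1}$, and not at all if $b=1$. So the component in $U_2'$ is $\kappa\,m_{\xi s}$ for a constant $\kappa$.

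To estimate $\kappa$, take $\xi=h$ and let $s$ be a highest weight vector. Then
\[
\kappa(b-1)\la(h)\|m_s\|^2=\langle m_s\circ h,m_s\rangle
=\sum_{l=0}^2(\la(h)-l)\,\big\|m_s|_{V_l}\big\|^2<\la(h)\|m_s\|^2,
\]
since $m_s$ is injective. Thus $\kappa(b-1)\ne1$.

As $\bar v\ot w$ is orthogonal to $U_1'$, we have $\langle s\cdot\xi v,w\rangle=\kappa\langle\xi s\cdot v,w\rangle$ for all $\xi$ and $s$. With $s=v^{b-1}$ this becomes
\[
\big(1-\kappa(b-1)\big)\langle v^{b-1}\cdot\xi v,w\rangle=0.
\]
Hence $\langle\xi w,w\rangle=0$ for all $\xi\in\g$. By the theorem of Kempf and Ness \cite{KN}, $w$ has the least norm in its $G_\C$-orbit.

However, in both cases $G_\C$ has a dense orbit in $V$ \cite{SK}. So $V$ has no nonconstant invariant polynomials, and $0$ lies in the closure of $G_\C v$. Then $0$ also lies in the closure of $G_\C w$, a contradiction.
\end{proof}

\noindent\textbf{Proof of the Main Theorem.}
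Cases (i) and (ii) have $\Delta=\emptyset$ by Theorems \ref{thm:defining} and \ref{thm:jordan}. Conversely, if $\Delta=\emptyset$ and (i) fails, then $(G,V)$ is in the list \eqref{eq:list} by Theorem \ref{thm:reduction}. Theorems \ref{thm:odd} and \ref{thm:unstable} remove exactly those pairs that are not in (ii).
\hfill$\Box$

\begin{cor}\label{cor:spins}
For spins $0<j_1\le j_2$, all rotationally invariant PPT states are separable if and only if $j_1=\frac12$, or $j_1=1$ and $j_2$ is an integer.
\end{cor}

We close with an application to positive maps. A linear map $\Phi:\End(V)\to\End(W)$ is \textit{covariant} if it commutes with conjugation by $G$. It is \textit{decomposable} if it is the sum of a completely positive map and a completely positive map composed with transposition. Equivalently, the form $\langle\Phi(vv^*)w,w\rangle$ is a sum of squared moduli of bilinear and sesquilinear forms in $(v,w)$.

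\begin{cor}\label{cor:maps}
For a nontrivial irreducible representation $V$ of $G$ the following are equivalent:
\begin{enumerate}[1.]
\item for every irreducible $W$, every covariant positive map $\End(V)\to\End(W)$ is decomposable;
\item $\Delta(V,W)=\emptyset$ for every irreducible $W$;
\item $G=\SU(n)$, and $V$ is $\C^n$ or its dual.
\end{enumerate}
\end{cor}
\begin{proof}
The Choi matrix of a covariant map is an invariant operator on $V^*\ot W$. The map is positive if and only if this operator is nonnegative on separable states, and decomposable if and only if it is nonnegative on PPT states \cite{St}. By averaging, it is enough to test invariant states. So by the separation theorem, all covariant positive maps are decomposable exactly when $\Delta(V^*,W)=\emptyset$. Since $\Gamma$ maps $\Delta(V,W)$ onto $\Delta(V^*,W)$, statements 1 and 2 are equivalent.

The Main Theorem gives $3\Rightarrow2$. For $2\Rightarrow3$, suppose that 3 fails, and apply the Main Theorem to a large regular $\mu$ that is not an integer multiple of $\la$.
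\end{proof}

\begin{rk}\label{rk:nonnested}
Without the hypothesis on supports there are further pairs with $\Delta=\emptyset$. If $V\ot W$ has only two components, the PPT states form the segment from $[x_+]$ to $[v_-\ot w_+]$, so they are all separable. An example is $\Lambda^2\C^4\ot\Sym^2\C^4$. We leave the classification of such pairs open.
\end{rk}

\section{A list of PPT entangled states}\label{sec:list}

Under the hypotheses of the Main Theorem, every case with $\Delta\ne\emptyset$ contains a PPT entangled state proportional to $P_{U_0}+\ep P_U$, where $U$ is a suitable irreducible component of highest weight $\la+\mu-\be$. In the last row below, $\ep$ is the largest value for which the partial transpose is positive. In the other rows any small $\ep>0$ will do.
\[
\small
\begin{array}{l|l|l}
\text{case}&\be&\text{reference}\\ \hline
|\supp\la|\ge2&\text{the sum along a path}&\text{Proposition \ref{prop:onenode}}\\
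\om_i\text{ not cominuscule}&\text{a lowest root of level }2&\text{Proposition \ref{prop:comin}}\\
V_2\ne0,\ |\supp\mu|\ge2&\text{level }2,\ (\mu,\be-2\al_i)>0&\text{Proposition \ref{prop:mu}}\\
V_3\ne0,\ \supp\mu=\{i\}&\text{level }3&\text{Theorem \ref{thm:reduction}}\\
\Sym^2\C^n\ot\Sym^b\C^n,\ b\text{ odd}&2\al_1&\text{Theorem \ref{thm:odd}}\\
V=\Lambda^2\C^{2m+1}\text{ or }\C^{16}&\text{level }2&\text{Theorem \ref{thm:unstable}}
\end{array}
\]
In particular, for spins $\frac32\le j_1\le j_2$, let $P_J$ be the projection onto total spin $J$. Then $P_{j_1+j_2}+\ep P_{j_1+j_2-3}$ is proportional to a PPT entangled state for all small $\ep>0$.

\end{document}
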